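\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\usepackage[top=25mm,bottom=25mm,left=20mm,right=20mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\wk}{\|P_*\|_{L^1\to L^{1,\infty}}}

\begin{document}
\title{Weak type $(1,1)$ estimates for heat maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the maximal operator of a sub-Markovian semigroup is of weak type $(1,1)$ whenever its kernel satisfies a Harnack inequality in time up to a critical scale $m(x)^{-2}$, and $m$ satisfies a Fefferman--Phong inequality. No doubling condition, kernel upper bound or regularity of $m$ is assumed. As a consequence, the heat maximal operator is of weak type $(1,1)$ on every complete Riemannian manifold with Ricci curvature bounded below and a spectral gap, with a constant that grows at most logarithmically as the gap closes. We obtain the same endpoint estimate for the Heckman--Opdam heat semigroup and the Dunkl Ornstein--Uhlenbeck semigroup, for all root systems and nonnegative multiplicities. The proof combines the Chacon--Ornstein filling scheme with an energy estimate for delayed sources.
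\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the maximal operator
\[
 P_*f(x)=\sup_{t>0}P_t|f|(x)
\]
of a heat semigroup $P_t=e^{-tL}$ on a measure space $(X,\mu)$. If the semigroup is symmetric and sub-Markovian, then $P_*$ is bounded on $L^p(\mu)$ for $1<p\leq\infty$ by Stein's maximal theorem~\cite{Stein,Cowling}. Our subject is the endpoint inequality
\begin{equation}\label{eq:weak}
 \mu\{x:P_*f(x)>\lambda\}\leq\frac C\lambda\|f\|_{L^1(\mu)},
 \qquad\lambda>0.
\end{equation}
We denote the best constant by $\wk$. Stein's theorem has no general counterpart in $L^1$; for iterates of a self-adjoint operator this is shown by Ornstein's example~\cite{Ornstein}.

On a doubling space with Gaussian upper bounds, \eqref{eq:weak} follows from the Hardy--Littlewood theorem. Without doubling, it has been established one space at a time. Anker~\cite{Anker} proved it on symmetric spaces of noncompact type, building on Str\"omberg's work~\cite{Stromberg}. Harmonic $AN$ groups were treated in~\cite{ADY}, the Euclidean Laplacian with drift in~\cite{LSW}, and certain manifolds with two ends in~\cite{DLS}. The introduction of~\cite{LS} describes the obstacles that exponential volume growth creates for endpoint estimates. For the Ornstein--Uhlenbeck semigroup, \eqref{eq:weak} is due to Muckenhoupt~\cite{Muckenhoupt} in dimension one and to Sj\"ogren~\cite{Sjogren} in general. Further cases are in \cite{Dinger,CCS,Nowak}.

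These proofs rely on formulas or precise estimates for the kernel. To our knowledge, \eqref{eq:weak} has remained open for a general manifold with Ricci curvature bounded below and a spectral gap, even under bounded geometry. It also appears to have been open for the Heckman--Opdam heat semigroup~\cite{Schapira} in higher rank, beyond symmetric spaces and products of rank one systems. We settle both questions.

We use a function $m:X\to[0,\infty)$ whose role is similar to that of the auxiliary function of Fefferman~\cite{Fefferman} and Shen~\cite{Shen} for Schr\"odinger operators. It enters through two hypotheses. The first, \eqref{eq:H} below, is a Harnack inequality in time. For a symmetric kernel it follows from an estimate of Li--Yau type,
\[
 \partial_t\log p_t(x,y)\geq-\frac at-b\,m(x)^2.
\]
The second, \eqref{eq:FP} below, is the Fefferman--Phong inequality
\[
 \int_X m^2f^2\,d\mu\leq B\langle Lf,f\rangle,
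\]
with a correction for the constant functions when $\mu$ is an invariant probability measure.

We prove the following results.
\begin{enumerate}
\item \textbf{A general criterion.}
Theorem~\ref{thm:main} shows that \eqref{eq:H}, with constant $A$, and \eqref{eq:FP}, with constant $B$, imply
\[
 \wk\leq42A^3B.
\]
If the semigroup is symmetric and $m\equiv1$, the bound improves to $CA\log(2+B)$.

\item \textbf{Manifolds with a spectral gap.}
Let $M$ be a complete connected Riemannian manifold of dimension $n$ with $\Ric\geq-K$. Suppose that $0$ is not in the essential spectrum of the Laplacian, and let $\Lambda>0$ be the bottom of the nonzero spectrum. Theorem~\ref{thm:gap} gives
\[
 \wk\leq C_n\log(2+K/\Lambda).
\]
The volume may be finite or infinite, and the injectivity radius plays no role.

\item \textbf{Unbounded curvature and unbounded jump rates.}
Theorem~\ref{thm:Hardy} replaces the curvature bound and the gap by a Hardy inequality for the curvature radius. This covers Cartan--Hadamard manifolds whose curvature is comparable to $-(1+d(o,x))^{2\gamma}$, $\gamma\geq0$. Theorem~\ref{thm:graph} proves \eqref{eq:weak} on non-amenable graphs, uniformly over all measures on the vertices.

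\item \textbf{Root systems.}
Theorems~\ref{thm:HO} and~\ref{thm:DOU} establish \eqref{eq:weak} for the Heckman--Opdam heat semigroup and for the Dunkl Ornstein--Uhlenbeck semigroup. The root system and the nonnegative multiplicity are arbitrary, and $f$ need not be invariant under the reflection group.
\end{enumerate}
We do not claim that the logarithm in these bounds is optimal.

The difficulty lies in the times $t>m(x)^{-2}$. For smaller times, the Harnack inequality compares $P_tf(x)$ with an ergodic average, to which Hopf's maximal inequality applies. For larger times it only gives an average over a short window, which may lie arbitrarily far from $t=0$. No covering lemma is available to control such averages.

We treat them by the filling scheme of Chacon and Ornstein~\cite{CO}; see also~\cite{Rost}. Outside a set of measure at most $\|f\|_1/\lambda$, the scheme represents the evolution of $f$ as a superposition of sources released at different times, whose total density is at most $\lambda$. We spread each source over its own critical time, and then estimate the superposition by the energy identity and \eqref{eq:FP}. This last estimate is a form of Kato smoothness~\cite{Kato}.

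The idea of replacing the Calder\'on--Zygmund decomposition by a decomposition of this kind has recent precedents. Obstacle problems were used for Euclidean Riesz transforms by Ouyang, Spector and Stockdale~\cite{OSS}, for Riesz transforms on arbitrary complete manifolds by Chen, Jiang, Li and Li~\cite{CJLL}, and for Euclidean maximal operators by Spector and Stockdale~\cite{SS}. Our argument also keeps track of the time at which each portion of mass is stopped.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sub-Markovian semigroups}
Let $(X,\mu)$ be a $\sigma$-finite measure space. Functions are real-valued, and $\|\cdot\|_p$ is the norm of $L^p(\mu)$. Let $P_t=e^{-tL}$ be a strongly continuous semigroup on $L^2(\mu)$ of the form
\[
 P_tf(x)=\int_Xp_t(x,y)f(y)\,d\mu(y).
\]
We assume that the kernel is nonnegative, jointly measurable and continuous in $t>0$, and that
\begin{equation}\label{eq:subM}
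 \int_Xp_t(x,y)\,d\mu(y)\leq1,
 \qquad
 \int_Xp_t(x,y)\,d\mu(x)\leq1.
\end{equation}
Then $P_t$ is a contraction on $L^p(\mu)$ for $1\leq p\leq\infty$. Symmetry is not assumed unless it is stated.

By Fatou's lemma, $t\mapsto P_t|f|(x)$ is lower semicontinuous. Hence the supremum defining $P_*f$ can be taken over rational $t$, and $P_*f$ is measurable.

\subsection{The critical time and the Harnack inequality}
Fix a measurable function $m:X\to[0,\infty)$, and define the \emph{critical time}
\[
 T(x)=m(x)^{-2}\in(0,\infty].
\]
Our first hypothesis is that there is $A\geq1$ such that, for almost every $(x,y)$ and all $t>0$,
\begin{equation}\label{eq:H}\tag{H}
 p_t(x,y)\leq\frac A\delta\int_t^{t+\delta}p_s(x,y)\,ds
 \quad\text{for }\delta=\min(t,T(x))\text{ and for }\delta=\min(t,T(y)).
\end{equation}
For a symmetric kernel it is enough to check the first choice of $\delta$.

\begin{lemma}\label{lem:LY}
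Let the kernel be symmetric, and let $a,b\geq0$. If
$t\mapsto t^ae^{b\,m(x)^2t}p_t(x,y)$
is nondecreasing for all $x,y$, then \eqref{eq:H} holds with $A=2^ae^b$.
\end{lemma}

\begin{proof}
If $t\leq s\leq t+\min(t,T(x))$, then $s/t\leq2$ and $m(x)^2(s-t)\leq1$. Thus $p_t(x,y)\leq2^ae^bp_s(x,y)$, and we average in $s$.
\end{proof}

\subsection{The Fefferman--Phong inequality}
We treat two cases together.
\begin{enumerate}[(I)]
\item There are no further assumptions. We put $\Pi=0$ and $T_0=\infty$.
\item $\mu(X)=1$, both integrals in \eqref{eq:subM} equal one, and $m\geq1$. We let $\Pi f$ be the constant function $\int_Xf\,d\mu$, and put $T_0=1$.
\end{enumerate}
In both cases $T(x)\leq T_0$, and $\Pi$ is an orthogonal projection with $\Pi P_t=P_t\Pi=\Pi$. Our second hypothesis is that there is $B\geq1$ such that
\begin{equation}\label{eq:FP}\tag{FP}
 \|mf\|_2^2\leq B\bigl(\langle Lf,f\rangle+\|\Pi f\|_2^2\bigr),
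 \qquad f\in\mathcal D(L).
\end{equation}
If $L$ is self-adjoint, Fatou's lemma shows that it suffices to verify \eqref{eq:FP} on a core of its quadratic form.

\section{Estimates for delayed sources}

\subsection{Energy estimates}

\begin{lemma}\label{lem:energy}
Assume \eqref{eq:FP}.
\begin{enumerate}[\rm(i)]
\item For every $g\in L^2(\mu)$,
\[
 \int_0^{2T_0}\|mP_sg\|_2^2\,ds\leq3B\|g\|_2^2.
\]
\item Let $\varphi\in L^2(\R\times X)$ have bounded support in time and vanish where $m=0$. Put
\[
 v(t)=\int_{-\infty}^tP_{t-s}\bigl(\varphi(s)-\Pi\varphi(s)\bigr)\,ds.
\]
Then
\[
 \int_\R\|mv(t)\|_2^2\,dt
 \leq B^2\int_\R\int_{\{m>0\}}\frac{\varphi^2}{m^2}\,d\mu\,ds.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $g\in\mathcal D(L)$, then $2\langle LP_sg,P_sg\rangle=-\frac d{ds}\|P_sg\|_2^2$. Integrating \eqref{eq:FP} gives the bound $B\|g\|_2^2/2$ in case (I), and $B(\|g\|_2^2/2+2\|\Pi g\|_2^2)$ in case (II). Density and Fatou's lemma extend the estimate to all $g$.

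(ii) Put $J_\varepsilon=(I+\varepsilon L)^{-1}$ and $v_\varepsilon=J_\varepsilon v$. The function $J_\varepsilon(\varphi-\Pi\varphi)$ is integrable in time with values in $\mathcal D(L)$. Hence $v_\varepsilon$ is locally absolutely continuous, takes values in $\mathcal D(L)$, and satisfies
\[
 v_\varepsilon'+Lv_\varepsilon=J_\varepsilon(\varphi-\Pi\varphi),
 \qquad\Pi v_\varepsilon=0.
\]
It vanishes for large negative times. Pairing the equation with $v_\varepsilon$ and using \eqref{eq:FP}, we obtain, for every $t_1\in\R$,
\[
 \int_{-\infty}^{t_1}\|mv_\varepsilon\|_2^2\,dt
 \leq B\int_{-\infty}^{t_1}\langle Lv_\varepsilon,v_\varepsilon\rangle\,dt
 \leq B\int_{-\infty}^{t_1}
 \langle J_\varepsilon(\varphi-\Pi\varphi),v_\varepsilon\rangle\,dt.
\]
As $\varepsilon\to0$, the contractions $J_\varepsilon$ converge strongly to the identity. Thus $v_\varepsilon\to v$ in $L^2((-\infty,t_1)\times X)$, and almost everywhere along a subsequence. Since $\Pi v=0$, Fatou's lemma gives
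\[
 \int_{-\infty}^{t_1}\|mv\|_2^2\,dt
 \leq B\int_{-\infty}^{t_1}\langle\varphi,v\rangle\,dt<\infty.
\]
Write $\varphi v=(\varphi/m)(mv)$ on $\{m>0\}$, apply the Cauchy--Schwarz inequality, and let $t_1\to\infty$.
\end{proof}

\subsection{The delayed maximal function}
Let $h>0$, and let $g_0,g_1,\ldots$ be nonnegative functions with
\[
 g=\sum_{j\geq0}g_j\in L^2(\mu).
\]
We think of $g_j$ as a source released at time $jh$. Define
\begin{equation}\label{eq:F}
 F(x)=\sup_{n\geq0}\ \sum_{j:\,(n-j)h>T(x)}P_{(n-j)h}\,g_j(x).
\end{equation}
An empty sum is zero. In particular, $F=0$ where $m=0$.

\begin{proposition}\label{prop:delay}
Assume \eqref{eq:H} and \eqref{eq:FP}. Then $\|F\|_2\leq6A^2B\|g\|_2$.
\end{proposition}

\begin{proof}
We begin with a kernel estimate. Let $\sigma>T(x)$. By \eqref{eq:H} at the point $x$,
\[
 p_\sigma(x,y)\leq Am(x)^2\int_\sigma^{\sigma+T(x)}p_\tau(x,y)\,d\tau.
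\]
Now apply \eqref{eq:H} at the point $y$ to each $p_\tau(x,y)$. If $\tau>T(y)$, we get $p_\tau(x,y)\leq Aq_\tau(x,y)$, where
\[
 q_\tau(x,y)=m(y)^2\int_0^{T(y)}p_{\tau+\theta}(x,y)\,d\theta,
\]
and $q_\tau(x,y)=0$ if $m(y)=0$. If $\tau\leq T(y)$, then $T(x)<\tau\leq T_0$, and
\[
 p_\tau(x,y)\leq\frac A\tau\int_\tau^{2\tau}p_s(x,y)\,ds
 \leq2A\int_{T(x)}^{2T_0}p_s(x,y)\,\frac{ds}s.
\]
Therefore
\begin{equation}\label{eq:kernel}
 p_\sigma(x,y)\leq
 A^2m(x)^2\int_\sigma^{\sigma+T(x)}q_\tau(x,y)\,d\tau
 +2A^2\int_{T(x)}^{2T_0}p_s(x,y)\,\frac{ds}s.
\end{equation}

Next we spread each source over an interval that ends at its release time. For $s\in\R$, put
\[
 \varphi(s,y)=m(y)^2\sum_{j\geq0}g_j(y)\,\mathbf1_{(jh-T(y),\,jh)}(s),
 \qquad
 u(t,x)=\int_{-\infty}^tP_{t-s}\varphi(s)(x)\,ds.
\]
We have $0\leq\varphi\leq m^2g$ and $\int_\R\varphi\,ds\leq g$. Consequently,
\begin{equation}\label{eq:phi}
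 \int_\R\int_{\{m>0\}}\frac{\varphi^2}{m^2}\,d\mu\,ds
 \leq\int_Xg\int_\R\varphi\,ds\,d\mu\leq\|g\|_2^2.
\end{equation}

Use \eqref{eq:kernel} with $\sigma=(n-j)h$, integrate against $g_j(y)\,d\mu(y)$, and sum over the indices $j$ occurring in \eqref{eq:F}. In the first term substitute $t=\tau+jh$ and $s=jh-\theta$. Then $\tau+\theta=t-s$, the variable $t$ ranges over $(nh,nh+T(x))$, and $s$ ranges over $(jh-T(y),jh)$. Tonelli's theorem gives
\[
 F\leq A^2F_1+2A^2F_2,
\]
where $F_1=F_2=0$ on $\{m=0\}$, and elsewhere
\[
 F_1(x)=\sup_{n\geq0}\,m(x)^2\int_{nh}^{nh+T(x)}u(t,x)\,dt,
 \qquad
 F_2(x)=\int_{T(x)}^{2T_0}P_sg(x)\,\frac{ds}s.
\]

Since $\int_{T(x)}^\infty s^{-2}\,ds=m(x)^2$, the Cauchy--Schwarz inequality yields
\[
 F_2(x)^2\leq m(x)^2\int_0^{2T_0}|P_sg(x)|^2\,ds.
\]
Thus $\|F_2\|_2\leq\sqrt{3B}\,\|g\|_2$ by Lemma~\ref{lem:energy}(i).

The function $F_1$ depends monotonically on $\varphi$. By monotone convergence, it suffices to estimate it with $\varphi$ replaced by $\varphi\,\mathbf1_{\{|s|\leq N\}}\mathbf1_{\{m\leq N\}}$, uniformly in $N$. This truncation belongs to $L^2(\R\times X)$ by \eqref{eq:phi}. With $v$ as in Lemma~\ref{lem:energy}(ii), we have
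\[
 u(t)=v(t)+\int_{-\infty}^t\Pi\varphi(s)\,ds\leq|v(t)|+\Pi g.
\]
Applying the Cauchy--Schwarz inequality on intervals of length $T(x)$, we find
\[
 F_1(x)\leq\Pi g+m(x)\Bigl(\int_\R|v(t,x)|^2\,dt\Bigr)^{1/2}.
\]
Lemma~\ref{lem:energy}(ii) and \eqref{eq:phi} now give $\|F_1\|_2\leq(1+B)\|g\|_2$. Finally, $1+B+2\sqrt{3B}\leq6B$ because $B\geq1$.
\end{proof}

\subsection{Constant critical time}
For symmetric semigroups we shall use the $L^2$ case of Stein's maximal theorem \cite[Chapter~III]{Stein}, \cite{Cowling}: there is an absolute constant $C_0$ such that
\begin{equation}\label{eq:Stein}
 \|P_*f\|_2\leq C_0\|f\|_2.
\end{equation}

\begin{proposition}\label{prop:log}
Assume that the kernel is symmetric and that \eqref{eq:FP} holds with $m\equiv1$. Then
\[
 \|F\|_2\leq C\log(2+B)\|g\|_2,
\]
where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
Consider the dyadic intervals $I=[i\delta,(i+1)\delta)\subset[0,\infty)$ with $\delta\in\{1/2,1,2,4,\ldots\}$. Write $I\prec J$ if the following conditions hold: the two intervals have the same length, $J$ lies to the right of $I$, they are not adjacent, and their dyadic parents are adjacent. For each $J$ there are at most two such $I$.

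The sets $I\times J$ with $I\prec J$ are pairwise disjoint. They cover all pairs $(s,t)$ with $s\geq0$ and $t-s>1$: one takes the largest scale at which the intervals containing $s$ and $t$ are neither equal nor adjacent.

Let $b_I$ be the right endpoint of $I$, and put
\[
 G_I=\sum_{jh\in I}g_j,
 \qquad
 H_I=\sum_{jh\in I}P_{b_I-jh}\,g_j.
\]
For $0\leq\psi\in L^2(\mu)$, symmetry gives $\langle H_I,\psi\rangle\leq\langle G_I,P_*\psi\rangle$. Hence $\|H_I\|_2\leq C_0\|G_I\|_2$. Since the $G_I$ are nonnegative,
\begin{equation}\label{eq:HI}
 \sum_{|I|=\delta}\|H_I\|_2^2
 \leq C_0^2\sum_{|I|=\delta}\|G_I\|_2^2
 \leq C_0^2\|g\|_2^2.
\end{equation}

Let $t=nh\in J$, $I\prec J$ and $|I|=\delta$. Then $t-b_I\geq\delta$, so that
\[
 \sum_{jh\in I}P_{t-jh}\,g_j=P_{t-b_I}H_I\leq\Pi G_I+P_*Z_I,
 \qquad Z_I=P_{\delta/2}(H_I-\Pi H_I).
\]
For fixed $t$, the intervals $I$ that occur here, at all scales, are disjoint. Summing over them, we obtain
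\[
 F\leq\Pi g+2\sum_\delta\Bigl(\sum_{|I|=\delta}(P_*Z_I)^2\Bigr)^{1/2}.
\]
By \eqref{eq:FP}, we have $L\geq1/B$ on $\ker\Pi$, and hence $\|Z_I\|_2\leq e^{-\delta/(2B)}\|H_I\|_2$. Together with \eqref{eq:Stein} and \eqref{eq:HI}, this gives
\[
 \|F\|_2\leq\Bigl(1+2C_0^2\sum_\delta e^{-\delta/(2B)}\Bigr)\|g\|_2
 \leq C\log(2+B)\|g\|_2.\qedhere
\]
\end{proof}

\section{The weak type estimate}

\begin{theorem}\label{thm:main}
Let $P_t$ be as in Section~\ref{sec:prelim}, and assume \eqref{eq:H} and \eqref{eq:FP}. Then, for all $f\in L^1(\mu)$ and $\lambda>0$,
\[
 \mu\{P_*f>\lambda\}\leq\frac{42A^3B}\lambda\,\|f\|_1.
\]
If the kernel is symmetric and $m\equiv1$, then $42A^3B$ can be replaced by $CA\log(2+B)$, where $C$ is an absolute constant.
\end{theorem}

\subsection{The filling scheme}
The next lemma is the classical construction of~\cite{CO}. We include its proof.

\begin{lemma}\label{lem:fill}
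Let $0\leq f\in L^1(\mu)$ and $h,\lambda>0$. There are nonnegative functions $g_0,g_1,\ldots$ and a set $\Omega$ such that $g=\sum_jg_j$ satisfies
\begin{equation}\label{eq:g}
 g\leq\lambda,\qquad\|g\|_1\leq\|f\|_1,\qquad\mu(\Omega)\leq\|f\|_1/\lambda,
\end{equation}
and, for every $n\geq0$,
\begin{equation}\label{eq:fill}
 P_{nh}f=\sum_{j=0}^nP_{(n-j)h}\,g_j
 \quad\text{almost everywhere on }X\setminus\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Start with $a_0=f$ and $c_0=\lambda$, and define
\[
 g_j=\min(a_j,c_j),\qquad b_j=a_j-g_j,\qquad
 c_{j+1}=c_j-g_j,\qquad a_{j+1}=P_hb_j.
\]
All these functions are nonnegative, and $g=\lambda-\lim_jc_j\leq\lambda$. Moreover, $\|a_{j+1}\|_1\leq\|a_j\|_1-\|g_j\|_1$, so $\|g\|_1\leq\|f\|_1$. Hence $\Omega=\{g=\lambda\}$ satisfies \eqref{eq:g}.

Since $P_hb_n=b_{n+1}+g_{n+1}$, induction gives
\[
 P_{nh}f=b_n+\sum_{j=0}^nP_{(n-j)h}\,g_j.
\]
If $b_n(x)>0$, then $g_n(x)=c_n(x)$. Thus $c_{n+1}(x)=0$ and $x\in\Omega$. This proves \eqref{eq:fill}.
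\end{proof}

\subsection{Boundedness of the maximal operator}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $f\geq0$. Fix $h,\lambda>0$, and apply Lemma~\ref{lem:fill} to
\[
 f^h=\frac1h\int_0^hP_sf\,ds,
\]
which satisfies $\|f^h\|_1\leq\|f\|_1$. For almost every $x\notin\Omega$ and all $n\geq0$, we obtain
\begin{equation}\label{eq:cell}
 \int_{nh}^{(n+1)h}P_sf(x)\,ds=h\sum_{\ell=0}^nP_{\ell h}\,g_{n-\ell}(x).
\end{equation}
By \eqref{eq:g} and \eqref{eq:subM},
\begin{equation}\label{eq:gbounds}
 P_{\ell h}\,g\leq\lambda,\qquad\|g\|_2^2\leq\lambda\|f\|_1.
\end{equation}
Let $F$ be defined by \eqref{eq:F}. Discarding a null set, fix $x\notin\Omega$ with $T(x)\geq h$, and let $t\geq h$.

Suppose first that $t\leq T(x)$. Put $N=\lceil2t/h\rceil\leq3t/h$. By \eqref{eq:H}, \eqref{eq:cell} and \eqref{eq:gbounds},
\[
 P_tf(x)\leq\frac At\int_0^{Nh}P_sf(x)\,ds
 \leq\frac{Ah}t\sum_{\ell=0}^{N-1}P_{\ell h}\,g(x)\leq3A\lambda.
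\]

Suppose now that $t>T(x)$. Let $S$ be the set of those $n$ for which $[nh,(n+1)h]$ meets $(t,t+T(x))$. It has at most $T(x)/h+2\leq3T(x)/h$ elements. By \eqref{eq:H} and \eqref{eq:cell},
\[
 P_tf(x)\leq\frac{Ah}{T(x)}\sum_{n\in S}\sum_{\ell=0}^nP_{\ell h}\,g_{n-\ell}(x).
\]
There are at most $2T(x)/h$ values of $\ell$ with $\ell h\leq T(x)$. For each of them, the sum over $n$ is at most $P_{\ell h}\,g(x)\leq\lambda$. For each $n\in S$, the terms with $\ell h>T(x)$ add up to at most $F(x)$. Hence $P_tf(x)\leq2A\lambda+3AF(x)$.

We have shown that
\[
 \sup_{t\geq h}P_tf\leq3A(\lambda+F)
 \quad\text{almost everywhere on }\{T\geq h\}\setminus\Omega.
\]
Let $D\geq1$ be the constant in Proposition~\ref{prop:delay}, or in Proposition~\ref{prop:log} when that result applies. Chebyshev's inequality and \eqref{eq:gbounds} give $\mu\{F>D\lambda\}\leq\|f\|_1/\lambda$. Therefore
\[
 \mu\Bigl\{x:T(x)\geq h,\ \sup_{t\geq h}P_tf(x)>3A(1+D)\lambda\Bigr\}
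 \leq\frac2\lambda\|f\|_1.
\]
As $h\downarrow0$, these sets increase to $\{P_*f>3A(1+D)\lambda\}$. Thus $\wk\leq6A(1+D)$, which proves both assertions.
\end{proof}

\section{Riemannian manifolds and graphs}

\subsection{The curvature radius}
Let $M$ be a complete connected Riemannian manifold of dimension $n$. Let $\mu$ be its volume measure and $L=-\Delta$. Define
\[
 r(x)=\sup\{r>0:\Ric\geq-r^{-2}\text{ on }B(x,r)\}\in(0,\infty].
\]
We use the following consequence of the local Li--Yau inequality \cite[Theorem~1.2, with $\alpha=2$]{LY}. If $\Ric\geq-r^{-2}$ on $B(x,r)$, then every positive solution of the heat equation on $(0,\infty)\times M$ satisfies
\[
 \partial_t\log u(t,x)\geq-\frac nt-\frac{C_n}{r^2}.
\]
Apply this to $u=p_t(\cdot,y)$. By Lemma~\ref{lem:LY},
\begin{equation}\label{eq:HM}
 \text{condition \eqref{eq:H} holds, with $A$ depending only on $n$, whenever }m\geq1/r.
\end{equation}

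\subsection{Manifolds with a spectral gap}

\begin{theorem}\label{thm:gap}
Assume that $\Ric\geq-K$, where $K\geq0$, and that $0$ is not in the essential spectrum of $L$. Let $\Lambda=\inf(\sigma(L)\setminus\{0\})$. Then
\[
 \wk\leq C_n\log(2+K/\Lambda).
\]
\end{theorem}

\begin{proof}
If $K=0$, take $m=0$ in case (I), so that \eqref{eq:FP} is trivial. Otherwise, rescale the metric so that $K=1$. This changes neither $K/\Lambda$ nor the weak type constant. Now $r\geq1$, and \eqref{eq:HM} applies with $m\equiv1$.

If $0\notin\sigma(L)$, then \eqref{eq:FP} holds in case (I) with $B=\max(1,1/\Lambda)$. If $0\in\sigma(L)$, then $0$ is an isolated eigenvalue. Its eigenfunctions have zero gradient and are therefore constant. Thus the volume is finite and $P_t1=1$. After normalizing $\mu$, we are in case (II), and
\[
 \|f\|_2^2\leq\Lambda^{-1}\langle Lf,f\rangle+\|\Pi f\|_2^2.
\]
In either situation the second assertion of Theorem~\ref{thm:main} applies.
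\end{proof}

For compact manifolds, the point of Theorem~\ref{thm:gap} is its uniformity. For instance, it gives a single constant for any family of closed hyperbolic $n$-manifolds whose first nonzero eigenvalues are bounded below.

\subsection{Hardy inequalities and unbounded curvature}

\begin{theorem}\label{thm:Hardy}
Suppose that, for some $B\geq1$,
\[
 \int_M\frac{f^2}{r^2}\,d\mu\leq B\int_M|\nabla f|^2\,d\mu,
 \qquad f\in C_c^\infty(M).
\]
Then $\wk\leq C_nB$.
\end{theorem}

\begin{proof}
Use \eqref{eq:HM} and Theorem~\ref{thm:main} in case (I), with $m=1/r$.
\end{proof}

\begin{corollary}
Let $M$ be a Cartan--Hadamard manifold of dimension $n\geq2$. Fix $o\in M$ and write $d=d(o,\cdot)$. Suppose that, for some $a,b>0$ and $\gamma\geq0$,
\[
 \sec\leq-a(1+d)^{2\gamma},\qquad\Ric\geq-b(1+d)^{2\gamma}.
\]
Then $P_*$ is of weak type $(1,1)$.
\end{corollary}

\begin{proof}
The lower bound on $\Ric$ gives $r\geq c'(1+d)^{-\gamma}$ for some $c'>0$. Choose $c>0$ with $c\gamma+c^2\leq a$. Then $z(s)=c(1+s)^\gamma$ satisfies $z'+z^2\leq a(1+s)^{2\gamma}$. Riccati comparison gives $\Delta d\geq c(1+d)^\gamma$ away from $o$.

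The locally bounded vector field $Z=(1+d)^\gamma\nabla d$ therefore satisfies $\operatorname{div}Z\geq c|Z|^2$. For $f\in C_c^\infty(M)$,
\[
 c\int_M|Z|^2f^2\,d\mu\leq-2\int_Mf\langle Z,\nabla f\rangle\,d\mu
 \leq2\bigl\||Z|f\bigr\|_2\,\bigl\||\nabla f|\bigr\|_2.
\]
Since $1/r\leq|Z|/c'$, Theorem~\ref{thm:Hardy} applies.
\end{proof}

\subsection{Non-amenable graphs}
Let $X$ be countable. Let $c:X\times X\to[0,\infty)$ be symmetric and zero on the diagonal, with $0<\deg(x)=\sum_yc(x,y)<\infty$. Put
\[
 \mathcal E(f)=\frac12\sum_{x,y}c(x,y)(f(x)-f(y))^2.
\]
Given any $\mu:X\to(0,\infty)$, let $P_t$ be the semigroup on $L^2(\mu)$ associated with the closure of $\mathcal E$ on finitely supported functions.

\begin{theorem}\label{thm:graph}
Suppose that, for some $0<\Lambda\leq1$ and all finitely supported $f$,
\[
 \Lambda\sum_x\deg(x)f(x)^2\leq\mathcal E(f).
\]
Then $\wk\leq42e^3/\Lambda$ for every choice of $\mu$.
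\end{theorem}

\begin{proof}
The associated Markov chain leaves $x$ at rate $m(x)^2=\deg(x)/\mu(x)$. By considering paths that stay at $x$ up to time $s$, we get
\[
 p_{t+s}(x,y)\geq e^{-m(x)^2s}p_t(x,y).
\]
Thus Lemma~\ref{lem:LY} gives \eqref{eq:H} with $A=e$. The hypothesis is \eqref{eq:FP} in case (I), with $B=1/\Lambda$.
\end{proof}

\section{Semigroups associated with root systems}

\subsection{The Heckman--Opdam heat semigroup}
Let $R\subset\R^n$ be a crystallographic root system, possibly nonreduced. Denote its Weyl group by $W$ and its reflections by $\sigma_\alpha$. Fix a positive subsystem $R_+$, with closed chamber $\mathcal C$, and a $W$-invariant multiplicity $k\geq0$. Put
\[
 \omega(x)=\prod_{\alpha\in R_+}
 \Bigl|\sinh\frac{\langle\alpha,x\rangle}2\Bigr|^{2k_\alpha},
 \qquad d\mu=\omega\,dx,
 \qquad\varrho=\frac12\sum_{\alpha\in R_+}k_\alpha\alpha.
\]
The Heckman--Opdam Laplacian, normalized so that it annihilates constants, is given by
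\[
 -Lf=\Delta f+\sum_{\alpha\in R_+}k_\alpha
 \coth\frac{\langle\alpha,x\rangle}2\,\partial_\alpha f
 -\sum_{\alpha\in R_+}\frac{k_\alpha|\alpha|^2}
 {4\sinh^2(\langle\alpha,x\rangle/2)}\,(f-f\circ\sigma_\alpha).
\]
Its self-adjoint realization in $L^2(\R^n,\mu)$ is associated with the closure, on $C_c^\infty(\R^n)$, of the form
\begin{equation}\label{eq:HOform}
 \int_{\R^n}|\nabla f|^2\,d\mu
 +\sum_{\alpha\in R_+}\frac{k_\alpha|\alpha|^2}8\int_{\R^n}
 \frac{(f-f\circ\sigma_\alpha)^2}{\sinh^2(\langle\alpha,x\rangle/2)}\,d\mu.
\end{equation}
Up to a rescaling of time, $P_t=e^{-tL}$ is the heat semigroup studied in~\cite{Schapira}. It has a nonnegative continuous kernel and commutes with $W$.

\begin{theorem}\label{thm:HO}
For every $R$ and every $k\geq0$, the operator $P_*$ is of weak type $(1,1)$ on $(\R^n,\mu)$.
\end{theorem}

We first examine the measure on the balls $B_r=B(x,r)\cap\mathcal C$, $x\in\mathcal C$.

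\begin{lemma}\label{lem:chamber}
There is a constant $C$ such that, for $x\in\mathcal C$, $0<r\leq4$ and Lipschitz $f$,
\[
 \mu(B_{2r})\leq C\mu(B_r),
 \qquad
 \int_{B_r}|f-f_{B_r}|^2\,d\mu\leq Cr^2\int_{B_r}|\nabla f|^2\,d\mu.
\]
Here $f_{B_r}$ is the $\mu$-average of $f$ over $B_r$.
\end{lemma}

\begin{proof}
Fix a unit vector $e$ in the interior of $\mathcal C$. For a small constant $c>0$, the set $B_r$ contains $B(x+re/2,cr)$, and on this ball $\langle\alpha,y\rangle\geq\langle\alpha,x\rangle+cr$ for all $\alpha\in R_+$. On all of $B_r$ we have $\langle\alpha,y\rangle\leq\langle\alpha,x\rangle+|\alpha|r$. Hence, for $r\leq8$,
\begin{equation}\label{eq:vol}
 r^{-n}\mu(B_r)\simeq\sup_{B_r}\omega\simeq
 \prod_{\alpha\in R_+}\Bigl(\sinh\frac{\langle\alpha,x\rangle+r}2\Bigr)^{2k_\alpha}.
\end{equation}
This gives the doubling inequality.

The weight $\omega$ is log-concave on $\mathcal C$. Let $y,y'\in B_r$ and $z=(1-\theta)y+\theta y'$, where $0\leq\theta\leq1$. Then $\omega(z)\geq\min(\omega(y),\omega(y'))$, and \eqref{eq:vol} implies
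\[
 \omega(y)\omega(y')\leq Cr^{-n}\mu(B_r)\,\omega(z).
\]
Integrating $\nabla f$ along segments, we obtain
\[
 \int_{B_r}\int_{B_r}|f(y)-f(y')|^2\,d\mu(y)\,d\mu(y')
 \leq Cr^{2-n}\mu(B_r)\int_0^1\int_{B_r}\int_{B_r}
 |\nabla f(z)|^2\omega(z)\,dy\,dy'\,d\theta.
\]
For $\theta\geq1/2$, change the variable $y'$ to $z$. For $\theta<1/2$, change $y$ to $z$. The Jacobian factor is at most $2^n$, and $z\in B_r$ by convexity. The right-hand side is therefore at most $Cr^2\mu(B_r)\int_{B_r}|\nabla f|^2\,d\mu$. The left-hand side equals $2\mu(B_r)\int_{B_r}|f-f_{B_r}|^2\,d\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HO}]
The case $k=0$ is classical, so assume that $k\not\equiv0$. The function $f^W=\sum_{\sigma\in W}|f\circ\sigma|$ satisfies $P_*f\leq P_*f^W$ and $\|f^W\|_1=|W|\,\|f\|_1$. It is thus enough to consider invariant functions.

On such functions the second term of \eqref{eq:HOform} vanishes. By averaging over $W$ and radial mollification, the invariant part of the form domain is the closure of the invariant compactly supported Lipschitz functions. We may therefore work on $(\mathcal C,\mu)$ with the form
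\[
 \mathcal E(f)=\int_{\mathcal C}|\nabla f|^2\,d\mu,
\]
closed on compactly supported Lipschitz functions. This is a strongly local regular Dirichlet form, and its intrinsic distance is the Euclidean one. From now on $p_t$ denotes its heat kernel.

We verify \eqref{eq:H} with $m\equiv1$. By Sturm's theorem \cite[Theorem~3.5]{Sturm}, the inequalities of Lemma~\ref{lem:chamber} imply the following Harnack inequality, uniformly for $x\in\mathcal C$ and $r\leq1$. Every nonnegative solution on $(t_0-4r^2,t_0)\times B_{2r}$ satisfies
\[
 \sup_{(t_0-3r^2,\,t_0-2r^2)\times B_r}u
 \leq C_H\inf_{(t_0-r^2,\,t_0)\times B_r}u.
\]
Let $\delta=\min(t,1)$ and $\delta/2\leq s-t\leq\delta$. Choose $r^2=(s-t)/2$ and $t_0=s+r^2/2$. Then $t=t_0-5r^2/2$ and $t_0-4r^2>0$, so $p_t(x,y)\leq C_Hp_s(x,y)$. Averaging in $s$ gives \eqref{eq:H} with $A=2C_H$.

It remains to prove \eqref{eq:FP}. The vector $\varrho$ is nonzero and belongs to $\mathcal C$. Put $e=\varrho/|\varrho|$. In the interior of $\mathcal C$,
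\[
 \partial_e\log\omega=\sum_{\alpha\in R_+}k_\alpha\langle\alpha,e\rangle
 \coth\frac{\langle\alpha,x\rangle}2\geq2|\varrho|.
\]
Every line parallel to $e$ that meets $\mathcal C$ does so in a half-line pointing in the direction $e$. Thus $\int_{\mathcal C}\partial_e(f^2\omega)\,dx\leq0$ for compactly supported Lipschitz $f$. It follows that
\[
 2|\varrho|\int_{\mathcal C}f^2\,d\mu
 \leq-2\int_{\mathcal C}f\,\partial_ef\,d\mu
 \leq2\|f\|_2\,\mathcal E(f)^{1/2}.
\]
This gives \eqref{eq:FP} in case (I), with $B=\max(1,|\varrho|^{-2})$. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\subsection{The Dunkl Ornstein--Uhlenbeck semigroup}
Now let $R\subset\R^n$ be any reduced root system, not necessarily crystallographic, with an invariant multiplicity $k\geq0$. Put
\[
 w(x)=\prod_{\alpha\in R_+}|\langle\alpha,x\rangle|^{2k_\alpha},
 \qquad\mathbf N=n+2\sum_{\alpha\in R_+}k_\alpha.
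\]
Let $\mu$ be the probability measure proportional to $e^{-|x|^2/2}w(x)\,dx$. We consider $L=-\Delta_k+x\cdot\nabla$, where
\[
 \Delta_kf=\Delta f+\sum_{\alpha\in R_+}k_\alpha
 \Bigl(\frac{2\,\partial_\alpha f}{\langle\alpha,x\rangle}
 -|\alpha|^2\,\frac{f-f\circ\sigma_\alpha}{\langle\alpha,x\rangle^2}\Bigr)
\]
is the Dunkl Laplacian.

We need two results of R\"osler. By~\cite{Roesler98}, the space $L^2(\mu)$ has an orthonormal basis of polynomials that are eigenfunctions of $L$, the eigenvalue being the degree. The kernel of $e^{-tL}$ is given by the Mehler formula
\begin{equation}\label{eq:Mehler}
 p_t(x,y)=(1-e^{-2t})^{-\mathbf N/2}
 \exp\Bigl(-\frac{e^{-t}(|x|^2+|y|^2)}{4\sinh t}\Bigr)
 E\Bigl(\frac x{2\sinh t},y\Bigr),
\end{equation}
where $E$ is the Dunkl kernel. By~\cite{Roesler99}, there are probability measures $\nu_y$, supported in $\{\eta:|\eta|\leq|y|\}$, such that
\begin{equation}\label{eq:Roesler}
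 E(x,y)=\int e^{\langle x,\eta\rangle}\,d\nu_y(\eta).
\end{equation}

\begin{theorem}\label{thm:DOU}
The maximal operator of $e^{-tL}$ is of weak type $(1,1)$ on $(\R^n,\mu)$, with a constant depending only on $\mathbf N$.
\end{theorem}

\begin{proof}
We are in case (II), with $m(x)=(1+|x|^2)^{1/2}$. By \eqref{eq:Mehler} and \eqref{eq:Roesler},
\[
 p_t(x,y)=(1-e^{-2t})^{-\mathbf N/2}\int e^{\Phi(t,\eta)}\,d\nu_y(\eta),
 \qquad
 \Phi=\frac{2\langle x,\eta\rangle-e^{-t}(|x|^2+|y|^2)}{4\sinh t}.
\]
Since $\langle x,\eta\rangle\leq|x||y|$,
\[
 \partial_t\Phi
 =\frac{|x|^2+|y|^2-2\langle x,\eta\rangle\cosh t}{4\sinh^2t}
 \geq\frac{(|y|-|x|\cosh t)^2}{4\sinh^2t}-\frac{|x|^2}4
 \geq-\frac{|x|^2}4.
\]
The logarithmic derivative of the prefactor is $-\mathbf N/(e^{2t}-1)\geq-\mathbf N/(2t)$. Thus Lemma~\ref{lem:LY} applies with $a=\mathbf N/2$ and $b=1/4$.

Let $f$ be a polynomial. A direct computation gives $2fLf-L(f^2)\geq2|\nabla f|^2$. Since $\int L(f^2)\,d\mu=0$, we get $\int|\nabla f|^2\,d\mu\leq\langle Lf,f\rangle$. By the homogeneity of $w$ and integration by parts in the radial variable,
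\[
 \int|x|^2f^2\,d\mu=\mathbf N\|f\|_2^2+2\int f\,x\cdot\nabla f\,d\mu
 \leq\mathbf N\|f\|_2^2+\frac12\int|x|^2f^2\,d\mu+2\langle Lf,f\rangle.
\]
The eigenfunction expansion gives $\|f\|_2^2\leq\langle Lf,f\rangle+\|\Pi f\|_2^2$. Hence
\[
 \|mf\|_2^2\leq(2\mathbf N+1)\|f\|_2^2+4\langle Lf,f\rangle
 \leq(2\mathbf N+5)\bigl(\langle Lf,f\rangle+\|\Pi f\|_2^2\bigr).
\]
Polynomials form a core, so \eqref{eq:FP} holds and Theorem~\ref{thm:main} applies.
\end{proof}

For $k=0$, Theorem~\ref{thm:DOU} is Sj\"ogren's theorem~\cite{Sjogren}. For the reflection group $\mathbb Z_2^n$ it reduces to the weak type estimate for the Laguerre semigroup; see~\cite{Dinger}.

\end{document}
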